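\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathbb D}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[]{Minimizing the first two Neumann tones of symmetric convex domains: the disk is optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among convex plane domains of given circumradius that have a nontrivial rotational symmetry, the disk is shown to be the unique minimizer of the product of the first two nonzero Neumann eigenvalues. In particular the disk minimizes the second eigenvalue, and the sum of the first two, among centrally symmetric convex domains of given diameter. An optimal Poincar\'e inequality follows for symmetry of order at least three.

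The proof transplants vector fields from the disk by a map with constant Jacobian.
\end{abstract}

\maketitle

\section{\bf Introduction}

A convex domain of diameter $D$ has first nonzero Neumann eigenvalue satisfying $\mu_1D^2>\pi^2$, by Payne and Weinberger \cite{PW60}. For triangles, Laugesen and Siudeja \cite{LS10} raised the constant to $j_{1,1}^2$. Both bounds are sharp, but only in the limit of collapse to a segment. Collapse does not make the next eigenvalue $\mu_2$ small, and so one looks for a round minimizer. We prove that among convex plane domains with a nontrivial rotational symmetry,
\[
\text{$\mu_1\mu_2R^4$ is minimal for the disk,}
\]
where $R$ is the circumradius. The disk is thus the \emph{minimizer} here, whereas under area normalization it is the \emph{maximizer} of $\mu_1$, by Szeg\H{o} and Weinberger \cite{Sz54,W56}.

The theorem addresses two questions in the literature. Laugesen, Pan and Son \cite{LPS} conjectured that the disk minimizes $(\mu_1+\dots+\mu_n)D^2$ among convex domains, for $n\ge2$. We prove the case $n=2$ for centrally symmetric domains, in a stronger form, and show that it fails if central symmetry is dropped. Cavallina, Funano, Henrot, Lemenant, Lucardesi and Sakaguchi \cite{CFHLLS} expect the disk to minimize $\mu_2$ among its own convex subsets. We prove this for every subset having a rotational symmetry, and with no symmetry assumption for every subset containing the concentric disk of $9/10$ the radius. We do not settle their question in full.

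Slicing into thin strips cannot give these results, because the extremal eigenfunctions are not one dimensional. Instead we regard an eigenfunction as the divergence of a vector field on the disk, and carry that field to the domain. The two fundamental modes of the disk produce a gain, and convexity shows that this gain outweighs the interaction with all higher modes.

\section{\bf Notation}

The Neumann eigenvalues of the Laplacian on a bounded convex plane domain $\Omega$ are written
\[
0=\mu_0<\mu_1\le\mu_2\le\dots\to\infty .
\]
We denote by $A$ the area, by $D$ the diameter, and by $R$ the circumradius, which is the radius of the smallest disk containing $\Omega$. The unit disk is $\D$, and its eigenvalues $\mu_1=\mu_2$ equal
\[
\lambda=(j_{1,1}')^2=3.389957\ldots,
\]
where $j_{m,1}$ and $j_{m,1}'$ are the first positive roots of $J_m$ and $J_m'$.

We use the Payne--Weinberger inequality in this form: if $v$ has mean value zero on a convex domain of diameter at most $\ell$, then $\int|\nabla v|^2\,dA\ge(\pi/\ell)^2\int v^2\,dA$.

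For a $2\pi$-periodic function $w(\phi)$, write $\av{w}$ for the mean value, $w_l=\av{we^{-il\phi}}$ for the Fourier coefficients, and $\Var w=\av{|w-\av w|^2}$. Functions and vector fields on $\D$ may be complex valued. They carry the inner product $(U,V)=\pi^{-1}\int_\D U\cdot\overline V\,dA$, with norm $\|\cdot\|$. Polar coordinates on $\D$ are $(\rho,\phi)$, and vector fields are written in their radial and angular components.

\section{\bf Results}

\begin{definition}\rm
A domain has \textbf{symmetry of order $N$} if some rotation through angle $2\pi/N$ maps it onto itself. It is \textbf{centrally symmetric} if it has symmetry of order $2$.
\end{definition}

\begin{theorem}\label{main}
If a bounded convex plane domain has symmetry of some order $N\ge2$, then
\[
\sqrt{\mu_1\mu_2}\,R^2\ge(j_{1,1}')^2 ,
\]
with equality only for disks.
\end{theorem}

A centrally symmetric domain has $D=2R$, and so we get a sharp analogue of the Payne--Weinberger inequality for the second tone.

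\begin{corollary}\label{diam}
For all centrally symmetric bounded convex plane domains,
\[
\mu_2D^2\ge\frac{\mu_1+\mu_2}{2}\,D^2\ge4(j_{1,1}')^2\simeq13.56 .
\]
Each of the two eigenvalue expressions equals $4(j_{1,1}')^2$ only for disks.
\end{corollary}

The bound fails for $\mu_1$ alone, as thin rectangles show. It does hold for $\mu_1$ when the symmetry has higher order.

\begin{corollary}[Optimal Poincar\'e inequality]\label{poincare}
If a bounded convex plane domain $\Omega$ has symmetry of order $N\ge3$, then
\[
\int_\Omega v^2\,dA\le\frac{R^2}{(j_{1,1}')^2}\int_\Omega|\nabla v|^2\,dA
\]
for each $v\in H^1(\Omega)$ with mean value zero. The constant is best possible for the disk, and for no other such domain.
\end{corollary}

This follows from the theorem and Lemma~\ref{invariant} below. Together with the Szeg\H{o}--Weinberger inequality it gives $\lambda/R^2\le\mu_1\le\pi\lambda/A$, so that $\mu_1$ lies between the fundamental tones of the circumscribed disk and the disk of equal area.

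Next we drop the symmetry. The diameter is then the wrong normalization.

\begin{proposition}\label{counter}
There exist convex domains of constant width, arbitrarily close to a disk and with symmetry of order $3$, for which $\mu_2D^2<4(j_{1,1}')^2$.
\end{proposition}

With the containing disk as normalization, we can prove the following.

\begin{theorem}\label{local}
Let $\Omega\ne\D$ be a convex subdomain of $\D$, and let $h$ be the distance from the origin to the complement of $\Omega$. If $h\ge0.9$ or $h\le0.45$, then $\mu_2(\Omega)>\mu_2(\D)$.
\end{theorem}

For domains with no rotational symmetry, the range $0.45<h<0.9$ remains open. We also do not know whether the geometric mean in Theorem~\ref{main} can be replaced by the harmonic mean.

\subsubsection*{Remarks on the literature.} Laugesen, Pan and Son \cite{LPS} showed that the disk minimizes every $\mu_jD^2$ among ellipses, and that the equilateral triangle minimizes $\mu_2D^2$ and $(\mu_1+\mu_2)D^2$ among triangles. (Their indices exceed ours by one.) Bogosel, Henrot and Michetti \cite{BHM} proved that $\mu_2D^2$ has a minimizer among convex plane domains. Their computations indicate that it has constant width and is not a disk, and Proposition~\ref{counter} confirms the latter observation.

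In the language of \cite{CFHLLS}, Theorems~\ref{main} and \ref{local} concern whether the disk is an ``interior self-domain'' for $\mu_2$. That paper bounds eigenvalues from below by cutting into convex pieces and applying Payne--Weinberger on each piece, a method it attributes to Buser. We use this method for elongated domains, but it cannot reach the sharp constant. Refinements of the Payne--Weinberger bound such as that of Wang and Xu \cite{WX} concern $\mu_1$ only.

The map with constant Jacobian in Section~\ref{transplant} is due to Laugesen and Siudeja \cite{LS14}, who transplanted functions with it to get upper bounds. Lemma~\ref{dual} is a form of the classical Thomson principle \cite{PS51}.

\section{\bf The disk and its eigenfunctions}\label{disk}

We collect here the only special function values needed in the paper. Later decimal estimates follow from them by arithmetic, with rounding in the safe direction. For Bessel function facts, see \cite{W52}.

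Let $k=j_{1,1}'$ and $g(\rho)=J_1(k\rho)/\big(\sqrt{\lambda-1}\,J_1(k)\big)$. The fundamental modes of the disk are $ge^{\pm i\phi}$, and we have normalized so that
\[
Z=\nabla(ge^{i\phi})=e^{i\phi}\big(g',\,ig/\rho\big)
\]
satisfies $\|Z\|^2=\lambda\|ge^{i\phi}\|^2=1$. Since $(J_0^2+J_1^2)'=-2J_1^2/x$, the radial part of this energy is
\[
\alpha=\int_0^1(g')^2\,2\rho\,d\rho=1-\frac{1-J_0(k)^2-J_1(k)^2}{(\lambda-1)J_1(k)^2}=0.305998\ldots
\]
The power series of $J_1$ gives
\[
\omega_1=\int_0^1\rho g'\,2\rho\,d\rho=0.2429\ldots,\qquad
\omega_2=\int_0^1g\,2\rho\,d\rho=0.5253\ldots
\]
The next eigenvalue of the disk having an odd eigenfunction is $(j_{3,1}')^2$, and the first nonzero radial eigenvalue is $j_{1,1}^2$. They satisfy
\begin{equation}\label{gaps}
(j_{3,1}')^2>5.206\,\lambda,\qquad j_{1,1}^2>4.33\,\lambda .
\end{equation}
Lastly, if $\int_0^1w\rho\,d\rho=0$ and $\eta(\rho)=-\rho^{-1}\int_0^\rho w(t)\,t\,dt$, then expanding $w$ in the radial modes $J_0(j_{1,n}\rho)$ shows that
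\begin{equation}\label{radial}
\int_0^1|w|^2\rho\,d\rho\ge j_{1,1}^2\int_0^1|\eta|^2\rho\,d\rho .
\end{equation}

\section{\bf Convex subdomains of the disk}\label{transplant}

In this section $\Omega$ is convex, with $0\in\Omega\subset\D$. Describe its boundary in polar coordinates by $r=f(\theta)$, and put
\[
h=\min f,\qquad a=A/\pi,\qquad d=1-a .
\]
Notice $d>0$ unless $\Omega=\D$.

\subsection{Transplanting vector fields}
Parametrize the boundary as $\gamma(\phi)$, where $\phi=a^{-1}\int_0^\theta f^2$. Then $\det(\gamma,\gamma')=a$, and so
\[
\Psi(\rho,\phi)=\rho\,\gamma(\phi)
\]
is a bi-Lipschitz map of $\D$ onto $\Omega$ with constant Jacobian $a$. Define
\[
b=|\gamma|^2,\qquad s=\gamma\cdot\gamma',\qquad c=|\gamma'|^2,\qquad
M=\begin{pmatrix}b&s\\ s&c\end{pmatrix}.
\]
The tangent line at $\gamma(\phi)$ has distance $a/\sqrt c$ from the origin. Hence almost everywhere,
\begin{equation}\label{pointwise}
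bc-s^2=a^2,\qquad h^2\le b\le1,\qquad a^2\le c\le a^2/h^2 .
\end{equation}
If $\Omega$ has symmetry of order $N$ about the origin, then $\Psi$ commutes with the rotation, and $b,s,c$ have period $2\pi/N$.

Call a vector field $Y$ on $\D$ a \textbf{flux} for the function $U$ if $(Y,\nabla V)=(U,V)$ for all $V\in H^1(\D)$. That is, $-\operatorname{div}Y=U$ and $Y$ is tangent to the boundary. Write
\[
F[Y]=\|D\Psi\,Y\|^2=(MY,Y).
\]

\begin{lemma}\label{dual}
Let $u$ be a linear combination of nonconstant eigenfunctions of $\Omega$ with eigenvalues at most $\mu$. Then $U=u\circ\Psi$ has mean value zero, and $\|U\|^2\le\mu F[Y]$ for every flux $Y$ for $U$.
\end{lemma}

\begin{proof}
Because the Jacobian is constant, $U$ has mean value zero and $\|(\nabla u)\circ\Psi\|^2\le\mu\|U\|^2$. Now apply Cauchy--Schwarz to
$\|U\|^2=(Y,\nabla U)=\big(D\Psi\,Y,(\nabla u)\circ\Psi\big)$.
\end{proof}

For the field $Z$ of Section~\ref{disk} we find
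\begin{equation}\label{Gamma}
F[Z]=1-\Gamma,\qquad\text{where}\quad\Gamma=\alpha\big(1-\av b\big)+(1-\alpha)\big(1-\av c\big).
\end{equation}
This $\Gamma$ is the gain mentioned in the Introduction. The interaction with higher modes is governed by
\begin{equation}\label{MZ}
(M-t)Z=e^{i\phi}\big((b-t)g'+isg/\rho,\ \ sg'+i(c-t)g/\rho\big),
\end{equation}
where $t$ is a real constant.

\subsection{Consequences of convexity}
Write $\beta=\av{s^2}$ and $\sigma=1/\big(h(1+h)\big)$.

\begin{lemma}\label{geometry}
One has
\[
1-\av b\ge\frac{h^2}{a}\,d,\qquad1-\av c\ge(1-a\sigma)\,d,\qquad\beta\le\frac{a+a\sigma}{3}\,d .
\]
\end{lemma}

\begin{proof}
Since $d\phi=f^2\,d\theta/a$, we have $\av{1/b}=1/a$. Averaging the inequality $(1-b)(b-h^2)/b\ge0$ gives the first estimate.

Next, $s=af'/f$ and $c=(a^2+s^2)/b$, and so
\[
\av c=a+\frac a{2\pi}\int_0^{2\pi}\frac{(f')^2}{f^2}\,d\theta,\qquad
\beta=\frac a{2\pi}\int_0^{2\pi}(f')^2\,d\theta .
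\]
Convexity of $\Omega$ means that $w=1/f\ge1$ satisfies $w''+w\ge0$ as a measure. Therefore $\int G'(w)(w')^2\,d\theta\le\int wG(w)\,d\theta$ for each smooth $G\ge0$ on $[1,\infty)$. The choices $G=1-w^{-1}$ and $G=(1-w^{-3})/3$ yield
\begin{align*}
\int\frac{(f')^2}{f^2}\,d\theta&\le\int\frac{1-f}{f}\,d\theta\le\sigma\int(1-f^2)\,d\theta,\\
\int(f')^2\,d\theta&\le\int\frac{1-f^3}{3f}\,d\theta\le\frac{1+\sigma}3\int(1-f^2)\,d\theta .
\end{align*}
Since $\int(1-f^2)\,d\theta=2\pi d$, the other two estimates follow.
\end{proof}

\begin{lemma}\label{invariant}
Suppose $\Omega$ has symmetry of order $N\ge2$ about the origin.

(i) A nonconstant eigenfunction that is invariant under the rotation has eigenvalue at least $\pi^2/2$.

(ii) If $N\ge3$ and $\mu_1\le\lambda$, then $\mu_1=\mu_2$.
\end{lemma}

\begin{proof}
(i) Let $I(\theta)$ be the integral of the real eigenfunction over the part of $\Omega$ with polar angle between $\theta$ and $\theta+\pi/N$. Invariance and mean value zero imply $I(\theta)+I(\theta+\pi/N)=0$, and so $I$ vanishes somewhere. Thus $\Omega$ splits into $2N$ convex pieces of diameter at most $\sqrt2$, on each of which the eigenfunction has mean value zero. Apply Payne--Weinberger on each piece.

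(ii) If $\mu_1$ is simple, then the rotation multiplies its eigenfunction by $\pm1$. The eigenfunction is then invariant under the square of the rotation, which is nontrivial. Hence $\mu_1\ge\pi^2/2>\lambda$ by part (i).
\end{proof}

\section{\bf Proof of Theorem~\ref{main}: centrally symmetric domains}\label{even}

The center of rotation is also the center of the circumscribed disk, since that disk is unique. We normalize the circumscribed disk to be $\D$. Equality holds in the theorem when $\Omega=\D$, and so our task is to reach a contradiction from
\begin{equation}\label{contra}
\Omega\ne\D,\qquad\mu_1\mu_2\le\lambda^2 .
\end{equation}
If $N$ is even then $\Omega$ is centrally symmetric. We treat that case now, and odd $N$ in Section~\ref{odd}.

Payne--Weinberger gives $\mu_1\ge\pi^2/4$, and hence
\begin{equation}\label{mu2}
\mu_2\le4\lambda^2/\pi^2<4.658<\pi^2/2 .
\end{equation}
By Lemma~\ref{invariant}(i), the eigenfunctions $u_1,u_2$ belonging to $\mu_1,\mu_2$ are both odd.

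\subsection{Excluding elongated domains}
Rotate so that $\Omega$ lies in the strip $|y|<h$. Let $\ell=\frac13\sqrt{1-h^2}$, and cut $\Omega$ along the lines $x=\pm\ell$. Each of the three pieces has squared diameter at most $4\ell^2+4h^2$. This is clear for the middle piece. The right piece lies in the convex hull of the points $(\ell,\pm h)$ and the arc $\{(\cos\tau,\sin\tau):\cos\tau\ge3\ell\}$. Points of the arc are within $2h$ of each other, and their squared distance from $(\ell,\pm h)$ is at most
\[
1+\ell^2+h^2-2(3\ell^2-h^2)=4\ell^2+4h^2 .
\]

Some nontrivial combination of $u_1$ and $u_2$ has mean value zero on the right piece. Being odd, it has mean value zero on the other two pieces as well. Thus
\[
\mu_2\ge\frac{\pi^2}{4\ell^2+4h^2}=\frac{9\pi^2}{4+32h^2}.
\]
The right side exceeds $4.66$ when $h^2\le0.47$. In view of \eqref{mu2}, we conclude $h>h_0=\sqrt{0.47}$.

Comparing $\Omega$ with the part of $\D$ in the strip shows
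\[
a\le a_2(h)=\frac2\pi\big(\arcsin h+h\sqrt{1-h^2}\big).
\]
The ratio $a_2(h)/h$ decreases, by concavity, and $a_2(h_0)=0.7986\ldots<0.8$. So with
\[
a_*=\min(a,0.8),\qquad e=0.8-a_*,
\]
we have $a/h\le a_*/h_0$. It follows that $h^2/a\ge0.5875$ and $a\sigma\le0.866\,a_*$. Now \eqref{pointwise} and Lemma~\ref{geometry} give
\begin{equation}\label{geom2}
\begin{gathered}
0.47\le b\le1,\qquad a^2\le c\le a_*^2/0.47<1.362,\qquad\beta\le(a+0.866\,a_*)\,d/3,\\
1-\av b\ge0.5875\,d,\qquad1-\av c\ge(0.307+0.866\,e)\,d .
\end{gathered}
\end{equation}
Further, $M\le2.05$. Indeed $\tr M<2\times2.05$, and the characteristic polynomial of $M$ at $2.05$ is at least $2.05^2-2.05(1+a_*^2/0.47)+a_*^2$, which is positive because $a_*\le0.8$.

\subsection{A trace inequality}
Put $x_j=\lambda/\mu_j$, and define
\[
\xi=\max(1-x_2,0),\qquad\delta=3.156-5.206\,\xi .
\]
Then $\xi<0.273$ and $\delta>1.73$, by \eqref{mu2}.

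Decompose an odd function on $\D$ as $U=E+W$, where $E$ belongs to the span of $ge^{\pm i\phi}$ and $W$ is orthogonal to that span. Let $Y_E$ and $Y_W$ be the gradients of the solutions of the Neumann problems $-\Delta\psi=E$ and $-\Delta\psi=W$. These fluxes are orthogonal, and $\|Y_W\|^2\le\|W\|^2/(j_{3,1}')^2$. For any real $t$, the orthogonality lets us write
\begin{align*}
F[Y_E+Y_W]&=F[Y_E]+2\re\big((M-t)Y_E,Y_W\big)+F[Y_W]\\
&\le F[Y_E]+\delta^{-1}\|(M-t)Y_E\|^2+(2.05+\delta)\|Y_W\|^2 .
\end{align*}
Here $2.05+\delta=5.206(1-\xi)\le5.206\,x_2$. By \eqref{gaps}, there is a number $x'<x_2$ such that
\begin{equation}\label{block}
\lambda F[Y_E+Y_W]\le B(E)+x'\|W\|^2,
\end{equation}
where $B(E)=\lambda F[Y_E]+\lambda\delta^{-1}\|(M-t)Y_E\|^2$ is a Hermitian form on a two dimensional space. Evaluating it on the orthonormal basis $\sqrt\lambda\,ge^{\pm i\phi}$, using \eqref{Gamma} and \eqref{MZ}, we find
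\[
\tfrac12\tr B=1-\Gamma+\frac{Q}{\delta},\qquad
Q=\beta+\alpha\av{(b-t)^2}+(1-\alpha)\av{(c-t)^2}.
\]

Apply \eqref{block} and Lemma~\ref{dual} to $U=u\circ\Psi$, for $u$ in the span of $u_1$ and $u_2$. We get
\[
B(E)-x_2\|E\|^2\ge(x_2-x')\|W\|^2 .
\]
Hence the map $u\mapsto E$ is injective, and therefore onto, so that the form $B-x_2$ is nonnegative. Taking $u=u_1$ with $\|U\|=1$ gives
\[
x_1-x_2\le B(E)-x_2\|E\|^2\le\tr B-2x_2 .
\]
That is,
\[
\frac{x_1+x_2}2\le1-\Gamma+\frac Q\delta .
\]
On the other hand $x_1x_2\ge1$ by \eqref{contra}, and so the left side is at least $1+\xi^2/\big(2(1-\xi)\big)$. Since $\delta/\big(2(1-\xi)\big)>1.19$ for $0\le\xi<0.273$, we arrive at
\begin{equation}\label{key}
1.19\,\xi^2\le Q-\delta\Gamma .
\end{equation}

\subsection{The contradiction}
Choose $t=(a_*/0.8)^2\le1$. Then
\[
(b-t)^2=(1-t)^2+(1-b)(2t-1-b)\le(1-t)^2+0.53(1-b),
\]
and so \eqref{geom2} implies
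\begin{equation}\label{QG}
Q-\delta\Gamma\le\beta+(1-\alpha)\av{(c-t)^2}+\alpha(1-t)^2+0.0953\,d-\delta(0.392+0.6\,e)\,d .
\end{equation}

\smallskip
(a) Suppose $a\ge0.8$, so that $e=0$, $t=1$ and $0<d\le0.2$. Average the inequality $(c-a^2)(c-1.362)\le0$. Using $\av c\le1$ and $1-a^2<0.362$, we obtain
\[
\av{(c-1)^2}\le0.362(1-a^2)=0.362(2-d)d .
\]
Also $\beta\le(1.693-d)d/3$. Therefore
\begin{align*}
Q-\delta\Gamma&\le d\,(1.163-0.584\,d-0.392\,\delta)\\
&\le d\,(2.041\,\xi-0.074-0.584\,d)\\
&\le1.19\,\xi^2+d\,(0.292\,d-0.074),
\end{align*}
where the last step uses $2.041\,d\xi\le1.19\,\xi^2+0.876\,d^2$. The final term is negative, contradicting \eqref{key}.

\smallskip
(b) Suppose $a<0.8$, so that $a=0.8-e$ and $d=0.2+e$, with $0<e<0.8$. Now $0.64\,t\le c\le1.362\,t$, so that $|c-t|\le0.362$. Further, $1-t\le2.5\,e$ and $\beta\le0.622\,ad$. Substituting into \eqref{QG} gives
\[
Q-\delta\Gamma\le0.2096+0.47\,e+1.291\,e^2-\delta\,(0.0784+0.512\,e+0.6\,e^2).
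\]
The terms containing $e$ have negative sum, since $\delta>1.73$. Hence
\[
Q-\delta\Gamma\le0.2096-0.0784\,\delta\le0.409\,\xi-0.037<1.19\,\xi^2,
\]
because $0.409^2<4\times1.19\times0.037$. Again \eqref{key} is contradicted, and the centrally symmetric case is proved.

\section{\bf Proof of Theorem~\ref{main}: symmetry of odd order}\label{odd}

With symmetry of order $3$, the fundamental modes interact with the modes of angular frequency $2$, which lie much lower than those of frequency $3$. We need a more efficient flux. We split the higher modes into a purely radial flux, which can be eliminated pointwise, and an angular flux described by one function on the circle.

\subsection{A criterion for the second tone}
The next lemma needs no symmetry. In the setting of Section~\ref{transplant}, define
\[
\kappa=\frac1{4.33-b},\qquad\hat c=c+\kappa s^2,\qquad\hat s=3.33\,\kappa s,\qquad\Phi=\omega_1\hat s+i\omega_2\hat c,
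\]
and
\[
\Gamma_1=\alpha\av{3.33\,\kappa(1-b)}+(1-\alpha)\big(1-\av{\hat c}\big).
\]

\begin{lemma}\label{criterion}
If $\hat c\le c_*$ for a constant $c_*<8/\lambda$, and if
\begin{equation}\label{crit}
\Gamma_1>\sum_{|m|\ge2}\frac{|\Phi_{m-1}|^2}{m^2/\lambda-c_*/2},
\end{equation}
then $\mu_2>\lambda$.
\end{lemma}

\begin{proof}
For a function $U$ on $\D$, write $U^\flat(\phi)=\int_0^1U\,2\rho\,d\rho$ for its mean along rays. Choose a nontrivial complex combination $u$ of $u_1$ and $u_2$ such that $U=u\circ\Psi$ satisfies $(U^\flat)_{-1}=0$. Note $(U^\flat)_0=0$ automatically. Since $\omega_2\ne0$, we can write
\[
U=C\lambda ge^{i\phi}+W,
\]
where $C$ is constant and $W^\flat$ contains only frequencies $|m|\ge2$. Let $p(\phi)$ be the function of mean value zero with $p'=-W^\flat$, and let
\[
\eta(\rho,\phi)=-\frac1\rho\int_0^\rho(W-W^\flat)(t,\phi)\,t\,dt .
\]
Then $\eta$ vanishes at $\rho=1$, and $X=(\eta,\rho p)$ is a flux for $W$. Thus $Y=CZ+X$ is a flux for $U$. By Lemma~\ref{dual} it suffices to prove positivity of
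\[
\mathcal D=\|U\|^2/\lambda-F[Y].
\]

The flux property gives $(ge^{i\phi},W)=(Z,X)$. By \eqref{gaps} and \eqref{radial},
\[
\|W\|^2=\av{|p'|^2}+\|W-W^\flat\|^2\ge\av{|p'|^2}+4.33\,\lambda\|\eta\|^2 .
\]
Write $(\zeta_1,\zeta_2)$ for the components of $(M-1)Z$, as given in \eqref{MZ}. Expanding $\mathcal D$, we obtain
\begin{align*}
\mathcal D\ge{}&\Gamma|C|^2+\lambda^{-1}\av{|p'|^2}-\tfrac12\av{c|p|^2}-2\re(C\zeta_2,\rho p)\\
&+(\kappa^{-1}\eta,\eta)-2\re(C\zeta_1+s\rho p,\eta).
\end{align*}
Completing the square pointwise shows the second line is at least $-\|\sqrt\kappa\,(C\zeta_1+s\rho p)\|^2$. Since $1-\kappa(1-b)=3.33\,\kappa$, we compute
\[
\Gamma-\|\sqrt\kappa\,\zeta_1\|^2=\Gamma_1,\qquad
\int_0^1(\zeta_2+\kappa s\zeta_1)\,\rho\,2\rho\,d\rho=e^{i\phi}(\Phi-i\omega_2).
\]
Recalling that $p$ contains only frequencies $|m|\ge2$, we deduce
\[
\mathcal D\ge\Gamma_1|C|^2+\sum_{|m|\ge2}\Big[\Big(\frac{m^2}\lambda-\frac{c_*}2\Big)|p_m|^2-2\re\big(C\Phi_{m-1}\overline{p_m}\big)\Big].
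\]
If $C\ne0$, the right side is positive by \eqref{crit}. If $C=0$, it is positive unless $p=0$. In that last case $\eta\ne0$, and $\mathcal D\ge(\kappa^{-1}\eta,\eta)>0$.
\end{proof}

We record some estimates for applying the lemma. From $b\le1$ and \eqref{pointwise} we have $|\hat s|\le|s|$ and $s^2\le c-a^2$. Hence
\begin{gather}
0\le\hat c-a^2\le1.301\,(c-a^2),\label{chat}\\
\sum_{l\ne0}|\Phi_l|^2\le0.243^2\,\beta+0.526^2\Var\hat c,\label{parseval}\\
\Gamma_1\ge\frac{3.33\,\alpha}{4.33-h^2}\big(1-\av b\big)+(1-\alpha)\big(1-\av c\big)-0.209\,\beta .\label{G1}
\end{gather}

\subsection{Geometry of domains with odd symmetry}
Assume \eqref{contra}, with $N\ge3$ odd and circumscribed disk $\D$. Then $\mu_1=\mu_2\le\lambda$ by Lemma~\ref{invariant}(ii). We will contradict this by verifying \eqref{crit}.

The domain contains a regular $N$-gon inscribed in $\D$. Thus $h\ge\cos(\pi/N)\ge1/2$ and $a\ge3\sqrt3/4\pi>0.41$. A support line at distance $h$ from the origin, together with its rotated copies, cuts off $N$ disjoint caps from $\D$. Hence
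\[
a\le a_3(h)=1-\frac3\pi\big(\arccos h-h\sqrt{1-h^2}\big).
\]
The function $a_3$ is concave. Its tangent lines at $h=0.83$, $1/2$ and $2/3$ give, respectively,
\begin{align*}
a&\le1.066\,h-0.007\le1.06\,h,\\
a&\le1.654\,(h-1/4)\le1.654\,h^2,\\
a&\le1.424\,h-0.277\le0.61\,h(1+h).
\end{align*}
So by \eqref{pointwise} and Lemma~\ref{geometry},
\[
c\le1.124,\qquad1-\av b\ge0.6\,d,\qquad1-\av c\ge0.39\,d,\qquad\beta\le S/3,
\]
where $S=(1.61-d)\,d$. Notice also $\av c-a^2\le1-0.39\,d-a^2=S$. Now \eqref{G1} gives
\begin{equation}\label{G1odd}
\Gamma_1\ge0.4204\,d-0.209\,\beta .
\end{equation}

Put $L=1.124-a^2=0.124+2d-d^2$. By \eqref{chat}, the function $\hat c-a^2$ takes values in $[0,1.301L]$, and its mean value is $1.301\,y$ for some $y\le S$. In particular we may take $c_*=1.412$, since $a>0.41$.

A function $w$ with values in $[0,1]$ and mean value $q$ satisfies
\[
\Var w\le q(1-q),\qquad|w_{-3}|\le\frac{\sin\pi q}\pi\le\frac2\pi\sqrt{q(1-q)} .
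\]
For the second bound, note that an integral of $w$ against a shifted cosine is largest when $w$ is the indicator function of a superlevel set of that cosine. Thus with $V=1.301^2\,y(L-y)$ we have
\[
\Var\hat c\le V,\qquad|\hat c_{-3}|\le\frac2\pi\sqrt V .
\]
Since $\hat s$ is real, $|\hat s_{-3}|^2\le\beta/2$. Consequently
\[
|\Phi_{-3}|^2\le\big(0.172\sqrt\beta+0.335\sqrt V\big)^2\le0.1184\,\beta+0.1497\,V .
\]

\subsection{Verifying the criterion}
The coefficient $\Phi_l$ vanishes unless $N$ divides $l$. Hence the terms $m=2,3,-3$ in \eqref{crit} are zero. The denominator exceeds $0.473$ when $m=-2$, and exceeds $4$ when $|m|\ge4$. By \eqref{parseval}, the sum in \eqref{crit} is at most
\[
\Big(\frac1{0.473}-\frac14\Big)|\Phi_{-3}|^2+\frac14\big(0.243^2\beta+0.526^2V\big)\le0.236\,\beta+0.349\,V .
\]
In view of \eqref{G1odd} and $\beta\le S/3$, it remains to show
\begin{equation}\label{last}
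0.591\,y(L-y)<d\,(0.181+0.148\,d),\qquad0<d<0.59 .
\end{equation}

If $d\le0.11$ then $2S\le L$, and so
\[
y(L-y)\le S(L-S)=S\,(0.124+0.39\,d)\le0.27\,d,
\]
which proves \eqref{last}. If $d\ge0.11$, we use $(d-0.32)^2\ge0$ to get
\[
y(L-y)\le L^2/4\le(0.1132+0.68\,d)^2 .
\]
The quadratic $d(0.181+0.148\,d)-0.591(0.1132+0.68\,d)^2$ is concave. It exceeds $0.0008$ at $d=0.11$ and $0.0019$ at $d=0.59$, and so it is positive in between. Thus \eqref{last} holds, and Lemma~\ref{criterion} yields $\mu_2>\lambda$. The proof of Theorem~\ref{main} is complete.

\section{\bf Proof of Theorem~\ref{local}: domains without symmetry}

Suppose $h\ge0.9$. Since $a\le1$ and $\sigma<0.585$, Lemma~\ref{geometry} gives
\[
1-\av b\ge0.81\,d,\qquad1-\av c\ge0.415\,d,\qquad\beta\le0.529\,d .
\]
Hence $\Gamma_1\ge0.411\,d$ by \eqref{G1}. Next, $c-a^2\le0.2346$ by \eqref{pointwise}, and $\av c-a^2\le1.585\,d$. So \eqref{chat} allows $c_*=1.306$, and shows that
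\[
\Var\hat c\le\av{(\hat c-a^2)^2}\le1.301^2\times0.2346\times1.585\,d\le0.63\,d .
\]
Every denominator in \eqref{crit} exceeds $0.526$. By \eqref{parseval} the sum there is at most $0.206\,d/0.526<0.392\,d<\Gamma_1$. Lemma~\ref{criterion} gives $\mu_2>\lambda$.

Suppose $h\le0.45$. After a rotation, $\Omega$ lies in the half-plane $y>-h$. The $y$-axis cuts $\Omega$ into at most two convex pieces, each with squared diameter at most $2+2h\le2.9$. Some nontrivial combination of $u_1$ and $u_2$ has mean value zero on both pieces. Hence $\mu_2\ge\pi^2/2.9>\lambda$.

\section{\bf Proof of Proposition~\ref{counter}}

For small $\varepsilon>0$, let $\Omega$ be the convex domain with support function $1+\varepsilon\cos3\theta$. It has constant width $D=2$ and symmetry of order $3$. Its boundary in polar coordinates is
\[
r=f(\theta)=1+\varepsilon\cos3\theta-\tfrac92\varepsilon^2\sin^23\theta+O(\varepsilon^3).
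\]
Take the trial function $v=v_0+2\varepsilon v_1$, where
\[
v_0=\frac{J_1(kr)}{J_1(k)}\,e^{i\theta},\qquad v_1=r^2e^{-2i\theta}.
\]
Rotation through $2\pi/3$ multiplies $v$ by $e^{2\pi i/3}$. Hence the real and imaginary parts of $v$ span a two dimensional space of functions with mean value zero, all having the same Rayleigh quotient as $v$. So it suffices to show $q(v,v)<0$, where
\[
q(v,w)=\int_\Omega\big(\nabla v\cdot\nabla\overline w-\lambda v\overline w\big)\,dA .
\]

The integrand of $q(v_0,v_0)$ is radial and has integral zero over $\D$. At $r=1$ its value is $1-\lambda$ and its derivative is $-2$. The integrand of $q(v_0,v_1)$ also has integral zero over $\D$, and at $r=1$ it equals $-(2+\lambda)e^{3i\theta}$. Expanding in $f-1$, we find
\begin{align*}
q(v_0,v_0)&=\pi(4\lambda-5)\,\varepsilon^2+O(\varepsilon^3),\\
q(v_0,v_1)&=-\pi(2+\lambda)\,\varepsilon+O(\varepsilon^2),\\
q(v_1,v_1)&=\pi(4-\lambda/3)+O(\varepsilon).
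\end{align*}
Therefore $q(v,v)=\pi(3-4\lambda/3)\,\varepsilon^2+O(\varepsilon^3)$. This is negative for small $\varepsilon$, because $\lambda>9/4$. Hence $\mu_2<\lambda$, that is, $\mu_2D^2<4(j_{1,1}')^2$.

\end{document}
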